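\documentclass[aps,pra,onecolumn,amsfonts,amssymb,amsmath,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\rank}{{\rm rank}\,}
\newcommand{\supp}{{\rm supp}\,}

\begin{document}

\title{Optimal complete monogamy relations for the multipartite quantum mutual information}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The multipartite quantum mutual information (MQMI) $I$ is known to be completely monogamous: if some parties hold all of it, the others are uncorrelated. We determine the sharp quantitative form of this property for any number of parties and any finite dimensions. We show that $I^2$ bounds a weighted sum of the squared MQMI of the subsystems if and only if every pair of parties is covered with total weight at most one. The same criterion holds for correlation of any order $k$, with $k$th powers and groups of $k$ parties. For the genuine correlations of all $k$-party subsystems of an $n$-party state, we prove that the optimal monogamy exponent is $\ln\binom nk/\ln(n-k+1)$. For pairs in pure states it drops to $\ln\binom n2/\ln n$. We also classify the entropies whose MQMI is completely monogamous. They are the non-negative combinations of the von Neumann and Hartley entropies, and only the von Neumann entropy admits a dimension-independent exponent. In particular, the Tsallis MQMI is not completely monogamous, contrary to an earlier claim.
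\end{abstract}

\maketitle

\section{Introduction}

Correlations in a composite quantum system cannot be distributed arbitrarily among its parts. The best-known restriction is the monogamy of entanglement, first expressed as an inequality for the squared concurrence of qubits~\cite{Coffman,Osborne}. Inequalities valid in every dimension are scarce. They are known for the squashed entanglement~\cite{Koashi} and, very recently, for the squared negativity of tripartite pure states~\cite{Lyu}, while for the entanglement of formation they do not exist~\cite{Lancien}. Gour and Guo~\cite{GG} defined monogamy by an equality condition and called the least power at which a monogamy inequality holds the \textit{monogamy exponent}. This exponent has been found only in special cases; see the review~\cite{Review}.

Ordinary monogamy singles out one party. \textit{Complete monogamy}, introduced for entanglement in Ref.~\cite{Guo2020} and for discord in Ref.~\cite{Guo2021}, compares the global correlation with the correlations in all the subsystems. Guo and Huang~\cite{GH} studied it for the multipartite quantum mutual information (MQMI)~\cite{Watanabe,Groisman}
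\begin{equation}\label{defI}
I(A_1:\cdots:A_n)=\sum_{i=1}^nS(A_i)-S(A_1\cdots A_n),
\end{equation}
where $S(\rho)=-\tr\rho\log_2\rho$. Their main theorem says that $I$, though monogamous only on pure states, is completely monogamous. For three parties this means
\begin{equation}\label{cm}
I(A:B:C)=I(A:B)\ \Longrightarrow\ I(A:C)=I(B:C)=0.
\end{equation}
Appealing to Ref.~\cite{GG}, they infer that
\begin{equation}\label{power}
I^\alpha(A:B:C)\geqslant I^\alpha(A:B)+I^\alpha(A:C)+I^\alpha(B:C)
\end{equation}
for some unspecified $\alpha$ depending on the dimension. They also state that the Tsallis version of $I$ is completely monogamous, and they ask whether an MQMI can be completely monogamous, tightly complete monogamous and monogamous at once.

The closest quantitative results we know of are linear. Yang, Jeong and Son~\cite{Yang} and Maziero~\cite{Maziero} observed that $I(A:B:C)\geqslant I(A:B)+I(A:C)$, and Maziero deduced that $I(A:B:C)$ is at least two thirds of the sum over the three pairs. For more parties, the pairs in a spanning tree can be summed, as in the work of Chow and Liu~\cite{ChowLiu}, and so can disjoint subsystems~\cite{Girolami}. Overlapping subsystems are handled by the inequalities of Han and Shearer~\cite{Han,Shearer,MT}, whose constants depend on how often a single party is covered; see Refs.~\cite{Sason,Jakhar} for recent extensions.

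The purpose of this paper is to find the sharp complete monogamy relations of $I$. We characterize the weighted families of subsystems for which such a relation holds (Theorem~\ref{th1}). We compute the exact exponent for every number of parties and every order of correlation (Theorem~\ref{th2}). We then show that a dimension-independent relation singles out the von Neumann entropy (Theorem~\ref{th3}). All Hilbert spaces are finite dimensional, and ``all states'' means all states in all finite local dimensions.

The paper is organized as follows. Sec.~II introduces the notation and two families of test states. Sec.~III treats arbitrary families of subsystems, and Sec.~IV gives the optimal exponents. In Sec.~V we replace $S$ by a general entropy. Sec.~VI concludes.

\section{Mutual information of the subsystems}

Fix a state of $A_1\cdots A_n$ and let $N=\{1,\dots,n\}$. Each $A_i$ may itself be composite, so our results apply to any partition of a system. For $X\subseteq N$, let $A_X$ consist of the parties in $X$ and write
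\[
I(X)=\sum_{i\in X}S(A_i)-S(A_X).
\]
Thus $I(X)=0$ for $|X|\leqslant1$, and $I(N)$ is the global MQMI. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$.

We call a non-negative function $f$ on the subsets of a finite set $V$ \textit{admissible} if it is monotone and supermodular, i.e.,
\begin{equation}\label{adm}
0\leqslant f(X)-f(X-v)\leqslant f(Y)-f(Y-v)\qquad\text{whenever } v\in X\subseteq Y\subseteq V.
\end{equation}
Since $I(X)-I(X-v)=I(A_v:A_{X-v})$, strong subadditivity~\cite{LR} shows that $I$ is admissible. If $f$ is admissible on $V$, then $Y\mapsto f(Y)$, $Y\mapsto f(Y+v)$ and their convex combinations are admissible on $V-v$.

For $k\geqslant1$ we define
\begin{equation}\label{Delta}
\Delta_k^f(X)=f(X)-\max_{Z\subseteq X,\ |Z|<k}f(Z),
\end{equation}
and we omit the superscript when $f=I$. Clearly $0\leqslant\Delta^f_k(X)\leqslant f(V)$. We call $\Delta_k(X)$ the \textit{correlation of order $k$} in $X$. It is the amount by which $I(X)$ exceeds what any $k-1$ of its parties hold. In particular,
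\[
\Delta_2(X)=I(X)\quad\text{for every }X.
\]
For a set of exactly $k$ elements, monotonicity gives
\begin{equation}\label{min}
\Delta_k^f(X)=\min_{v\in X}\,[f(X)-f(X-v)].
\end{equation}
The genuine total correlation of Refs.~\cite{Giorgi,Girolami} is
\[
G(X)=\min_{\emptyset\neq Y\subsetneq X}I(A_Y:A_{X\setminus Y}).
\]
By Eq.~\eqref{min}, $G(X)\leqslant\Delta_k(X)$ when $|X|=k\geqslant2$.

Two kinds of classical states will show that our bounds are sharp.

(a) Let $K\subseteq N$ with $|K|=k\geqslant2$. In the \textit{parity state} on $K$, the parties in $K$ hold a uniformly random bit string of even weight and the others hold $|0\ra$. Any $k-1$ of these bits are independent. Hence $I(X)=\Delta_k(X)=1$ if $X\supseteq K$, and both vanish otherwise.

(b) Let $2\leqslant k\leqslant n$ and let $d\geqslant n$ be prime. The \textit{code state} is the uniform mixture of the Reed--Solomon codewords $|P(1),\dots,P(n)\ra$, where $P$ runs over the polynomials of degree at most $k-2$ over $\mathbb F_d$~\cite{RS}. By interpolation, any $k-1$ symbols are independent and uniform, and they determine the rest. So $S(A_X)=\min\{|X|,k-1\}\log_2d$, and
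\begin{equation}\label{code}
I(N)=(n-k+1)\log_2d,\qquad G(X)=\Delta_k(X)=\log_2d\quad\text{for }|X|=k.
\end{equation}
For $k=2$ the polynomials are constant and we may take $d=2$.

\section{Complete monogamy of $I$ for arbitrary subsystems}

Give each $X\subseteq N$ a weight $w_X\geqslant0$. We ask when
\begin{equation}\label{weighted}
I^\alpha(N)\geqslant\sum_{X\subseteq N}w_X\,\Delta_k^\alpha(X)
\end{equation}
holds for all states. The parity states show that no group of $k$ parties may be counted with total weight above one. Our first result says that there is no other obstruction.

\begin{theorem}\label{th1}
Let $2\leqslant k\leqslant n$. The following are equivalent.
(i) Eq.~\eqref{weighted} holds for all states for some $\alpha>0$.
(ii) Eq.~\eqref{weighted} holds for all states for every $\alpha\geqslant k$.
(iii) The weights satisfy
\begin{equation}\label{pack}
\sum_{X\supseteq K}w_X\leqslant1\qquad\text{for every set $K$ with }|K|=k.
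\end{equation}
The threshold $k$ in (ii) cannot be replaced by a smaller number independent of $n$.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). On the parity state on $K$, Eq.~\eqref{weighted} becomes Eq.~\eqref{pack}, so (i) implies (iii).

Since $\Delta_k(X)\leqslant I(N)$, it suffices to deduce (ii) from (iii) at $\alpha=k$. We show that
\begin{equation}\label{abs1}
\sum_{X\subseteq V}w_X\,\Delta_k^f(X)^k\leqslant f(V)^k
\end{equation}
for every $k\geqslant1$, every admissible $f$ on $V$, and all weights satisfying Eq.~\eqref{pack} on $V$. We use induction on $|V|$, for all $k$ at once. If $|V|<k$, the left side is zero.

Otherwise pick $v\in V$, and set $U=V-v$ and $\delta=f(V)-f(U)$. For $Y\subseteq U$ put $a_Y=\Delta_k^f(Y+v)$ and $b_Y=\Delta_k^f(Y)$. The left side of Eq.~\eqref{abs1} equals
\[
\sum_{Y\subseteq U}(w_Y+w_{Y+v})\,b_Y^k+\sum_{Y\subseteq U}w_{Y+v}\,(a_Y^k-b_Y^k).
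\]
The weights $w_Y+w_{Y+v}$ satisfy Eq.~\eqref{pack} on $U$, so the first sum is at most $f(U)^k$. It remains to prove
\begin{equation}\label{incr}
\sum_{Y\subseteq U}w_{Y+v}\,(a_Y^k-b_Y^k)\leqslant f(V)^k-f(U)^k.
\end{equation}
The maximum in Eq.~\eqref{Delta} does not decrease when $v$ is added to $Y$. Together with Eq.~\eqref{adm}, this gives
\begin{equation}\label{ab}
a_Y-b_Y\leqslant f(Y+v)-f(Y)\leqslant\delta.
\end{equation}
For $k=1$, Eq.~\eqref{incr} now follows from Eq.~\eqref{pack} with $K=\{v\}$.

Let $k\geqslant2$. For $0\leqslant t\leqslant1$, the function $f_t(Y)=tf(Y+v)+(1-t)f(Y)$ is admissible on $U$. If $Z\subseteq Y$ and $|Z|<k-1$, then $a_Y\leqslant f(Y+v)-f(Z+v)$ and $b_Y\leqslant f(Y)-f(Z)$. Taking the convex combination and minimizing over $Z$, we get
\[
ta_Y+(1-t)b_Y\leqslant\Delta_{k-1}^{f_t}(Y).
\]
With Eq.~\eqref{ab}, it follows that
\[
a_Y^k-b_Y^k=k(a_Y-b_Y)\int_0^1[ta_Y+(1-t)b_Y]^{k-1}dt
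\leqslant k\delta\int_0^1\Delta_{k-1}^{f_t}(Y)^{k-1}dt.
\]
Applying Eq.~\eqref{pack} to the sets $K\ni v$ shows that the weights $Y\mapsto w_{Y+v}$ satisfy it on $U$ with $k-1$ in place of $k$. By the induction hypothesis for $f_t$, the left side of Eq.~\eqref{incr} is therefore at most
\[
k\delta\int_0^1f_t(U)^{k-1}dt=k\delta\int_0^1[f(U)+t\delta]^{k-1}dt=f(V)^k-f(U)^k.
\]
This proves Eq.~\eqref{abs1}.

Finally, take $w_X=1$ for $|X|=k$ and $w_X=0$ otherwise. On the code state, Eq.~\eqref{weighted} reads $(n-k+1)^\alpha\geqslant\binom nk$. For fixed $\alpha<k$, this fails when $n$ is large.
\end{proof}

The case $k=2$ involves only the MQMI itself. A family $\mathcal F$ of subsystems obeys a complete monogamy inequality with some exponent if and only if any two of its members share at most one party, and then
\begin{equation}\label{square}
I^2(N)\geqslant\sum_{X\in\mathcal F}I^2(X),
\end{equation}
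whatever the number and the sizes of the members. For example, take a subsystem $Y$ together with all pairs not contained in it. Then
\[
I^2(N)-I^2(Y)\geqslant\sum_{\{i,j\}\not\subseteq Y}I^2(A_i:A_j).
\]
This is a stable $n$-party form of Eq.~\eqref{cm}, with no constant depending on $n$ or on the dimensions.

Rescaling the weights gives an equivalent statement for a random subsystem $X$:
\begin{equation}\label{moment}
\mathbb E\,I^2(X)\leqslant\max_{i\neq j}\Pr(i,j\in X)\;I^2(N).
\end{equation}
The constant is optimal for every distribution of $X$. The case $k=1$ of Eq.~\eqref{abs1} is the known fractional Shearer inequality~\cite{Shearer,MT}, which gives $\mathbb E\,I(X)\leqslant\max_i\Pr(i\in X)\,I(N)$. To compare the two, keep each party independently with probability $\eta$. Shearer's inequality bounds the mean of $I(X)$ by $\eta I(N)$, whereas Eq.~\eqref{moment} gives the same bound for its root mean square.

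\section{The optimal monogamy exponent}

We now fix $n$ and sum over all groups of $k$ parties. For $1\leqslant k<n$, with $m=n-k$, let
\begin{equation}\label{alpha}
\alpha_{n,k}=\frac{\ln\binom nk}{\ln(n-k+1)}=\sum_{i=1}^k\frac{\ln(1+m/i)}{\ln(1+m)}.
\end{equation}
Then $\alpha_{n,1}=1$, $1\leqslant\alpha_{n,k}\leqslant k$, and $\alpha_{n,k}\to k$ as $n\to\infty$.

\begin{theorem}\label{th2}
Let $2\leqslant k<n$ and $\alpha>0$. The inequality
\begin{equation}\label{main}
I^\alpha(N)\geqslant\sum_{|X|=k}\Delta_k^\alpha(X)
\end{equation}
holds for all $n$-partite states if and only if $\alpha\geqslant\alpha_{n,k}$. The same is true with the genuine correlation $G$ in place of $\Delta_k$. In particular,
\begin{equation}\label{pairs}
I^\alpha(A_1:\cdots:A_n)\geqslant\sum_{i<j}I^\alpha(A_i:A_j)
\end{equation}
holds for all states if and only if $\alpha\geqslant\ln\binom n2/\ln(n-1)$.
\end{theorem}

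The proof rests on the following interpolation of Pascal's rule.

\begin{lemma}\label{lem}
Let $k\geqslant2$, $m\geqslant1$ and $n=m+k$. Put $\alpha=\alpha_{n,k}$ and $\beta=\alpha_{n-1,k-1}$. Put $\gamma=\alpha_{n-1,k}$ if $m\geqslant2$, and $\gamma=\alpha$ if $m=1$. Then $\beta<\alpha$, $\gamma\leqslant\alpha$, and
\begin{equation}\label{pascal}
u^\beta+(u-1)^\gamma\leqslant u^\alpha\qquad\text{for }1\leqslant u\leqslant m+1.
\end{equation}
\end{lemma}

\begin{proof}
By Eq.~\eqref{alpha}, $\theta:=\alpha-\beta=\ln(1+m/k)/\ln(1+m)$ lies in $(0,1)$. In terms of $s=\ln(1+m)$, the function $\ln(1+m/i)=\ln(1-1/i+e^s/i)$ is convex and vanishes at $s=0$. So each summand in Eq.~\eqref{alpha} is nondecreasing in $m$, and $\gamma\leqslant\alpha$.

Eq.~\eqref{pascal} is trivial at $u=1$. For $u>1$ it is equivalent to $h(u)\geqslant0$, where
\[
h(u)=\ln(u^\alpha-u^\beta)-\gamma\ln(u-1).
\]
We have $(m+1)^\alpha-(m+1)^\beta=\binom nk-\binom{n-1}{k-1}=\binom{n-1}k=m^\gamma$, so $h(m+1)=0$. It is thus enough to show that $h'\leqslant0$ on $(1,m+1]$. Differentiating,
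\[
u(u-1)h'(u)=(\alpha-\gamma)(u-1)+\theta\,\frac{u-1}{u^\theta-1}-\gamma.
\]
The right side is nondecreasing in $u$, because $\gamma\leqslant\alpha$ and $u^\theta$ is concave. At $u=m+1$ we have $u^\theta-1=m/k$. Hence we only need
\[
D:=m\alpha+k\theta-(m+1)\gamma\leqslant0.
\]
If $m=1$, then $D=\log_2[(1+1/k)^k/(k+1)]<\log_2(e/3)<0$.

Let $m\geqslant2$, and set $E_i=(m+i)\ln(m+i)-m\ln m-i\ln i$, with $E_0=0$. From $\alpha\ln(m+1)=\gamma\ln m+\ln(n/m)$ and $\theta\ln(m+1)=\ln(n/k)$ we obtain
\[
D\ln(m+1)=E_k-\gamma E_1.
\]
Write $E_i-E_{i-1}=\ell_i+r_i$, where
\[
\ell_i=\ln\frac{m+i-1}{i},\qquad r_i=(m+i)\ln\frac{m+i}{m+i-1}-(i-1)\ln\frac{i}{i-1},
\]
and the last term is read as zero for $i=1$. Since $\sum_{i=1}^k\ell_i=\ln\binom{n-1}k=\gamma\ell_1$,
\begin{equation}\label{sumr}
E_k-\gamma E_1=\sum_{i=2}^k\Big(r_i-r_1\frac{\ell_i}{\ell_1}\Big).
\end{equation}
Here $r_1=(m+1)\ln(1+1/m)\geqslant1$. Also $\ell_i/\ell_1\geqslant1/i$, by Bernoulli's inequality $[1+(m-1)/i]^i\geqslant m$. To bound $r_i$, we use the midpoint and trapezoid estimates for $\int_x^{x+1}dt/t$, namely
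\[
\frac2{2x+1}\leqslant\ln\Big(1+\frac1x\Big)\leqslant\frac12\Big(\frac1x+\frac1{x+1}\Big).
\]
For $i\geqslant2$ and $m\geqslant2$, they give
\[
r_i\leqslant\frac1{2(m+i-1)}+\frac1{2i-1}\leqslant\frac1{2i+2}+\frac1{2i-1}=\frac{4i+1}{4i^2+2i-2}\leqslant\frac1i.
\]
So no term in Eq.~\eqref{sumr} is positive, and $D\leqslant0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Necessity, for both $\Delta_k$ and $G$, follows from Eq.~\eqref{code}. Since $G(X)\leqslant\Delta_k(X)\leqslant I(N)$, sufficiency will follow from
\begin{equation}\label{abs2}
\sum_{|X|=k}\Delta_k^f(X)^{\alpha_{n,k}}\leqslant f(V)^{\alpha_{n,k}},
\end{equation}
where $f$ is any admissible function on a set $V$ of size $n$ and $1\leqslant k<n$. For $k=1$ this is a case of Eq.~\eqref{abs1}, which in particular settles $n=2$. We proceed by induction on $n$.

Let $k\geqslant2$, and take $m,\alpha,\beta,\gamma$ as in Lemma~\ref{lem}. The case $f(V)=0$ is trivial, so we normalize $f(V)=1$. Let $\lambda$ be the largest value of $\Delta_k^f(X)$ with $|X|=k$, attained at $X_0$, and choose $v\in X_0$. Eqs.~\eqref{adm} and~\eqref{min} give $f(V)-f(V-v)\geqslant f(X_0)-f(X_0-v)\geqslant\lambda$, that is,
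\begin{equation}\label{delete}
f(V-v)\leqslant1-\lambda.
\end{equation}
Let $g(Y)=f(Y+v)$ on $V-v$. By Eq.~\eqref{min},
\begin{equation}\label{contract}
g(V-v)=1,\qquad\Delta_k^f(Y+v)\leqslant\Delta_{k-1}^g(Y)\quad\text{for }|Y|=k-1.
\end{equation}

If $\lambda\leqslant1/(m+1)$, the sum in Eq.~\eqref{abs2} is at most $\binom nk(m+1)^{-\alpha}=1$. Otherwise $u=1/\lambda$ lies in $[1,m+1]$. The induction hypothesis for $g$ yields
\[
\sum_{|X|=k,\ v\in X}\Delta_k^f(X)^\alpha\leqslant\lambda^{\alpha-\beta}\sum_{|Y|=k-1}\Delta_{k-1}^g(Y)^\beta\leqslant\lambda^{\alpha-\beta}.
\]
Similarly,
\[
\sum_{|X|=k,\ v\notin X}\Delta_k^f(X)^\alpha\leqslant\lambda^{\alpha-\gamma}f(V-v)^\gamma\leqslant\lambda^{\alpha-\gamma}(1-\lambda)^\gamma.
\]
For $m\geqslant2$, this uses the induction hypothesis for $f$ restricted to $V-v$. For $m=1$, the only term is $X=V-v$ and the bound is immediate. The two bounds add up to $u^{-\alpha}[u^\beta+(u-1)^\gamma]$, which is at most $1$ by Lemma~\ref{lem}.
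\end{proof}

For $k=2$ the extremal state consists of qubits. The exponent in Eq.~\eqref{pairs} is therefore the same for every choice of local dimensions, provided each is at least two. In Eq.~\eqref{power} it equals $\log_23$; this first case can also be read off from the linear inequality of Refs.~\cite{Yang,Maziero}. For four parties, the exponent is $\log_36$ for pairs and exactly $2$ for triples.

The same splitting yields one inequality that is saturated by the code states for all $n$ simultaneously. Let
\[
\varphi_k(x)=\prod_{i=1}^k\frac{ix}{1+(i-1)x},\qquad\text{so that}\qquad\varphi_k(1/j)=\binom{j+k-1}{k}^{-1}.
\]

\begin{pro}\label{count}
If $2\leqslant k\leqslant n$ and $I(N)>0$, then
\[
\sum_{|X|=k}\varphi_k\big(\Delta_k(X)/I(N)\big)\leqslant1.
\]
Hence, for every integer $j\geqslant1$, at most $\binom{j+k-1}k$ groups of $k$ parties have $\Delta_k(X)\geqslant I(N)/j$. The code state on $j+k-1$ parties attains this number.
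\end{pro}

\begin{proof}
We prove the inequality for all $k\geqslant1$ and all admissible $f$ with $f(V)=1$, by induction on $|V|$. Each factor of $\varphi_k$ is increasing, $\varphi_k(0)=0$ and $\varphi_k(1)=1$. So the case $|V|=k$ is clear, and $k=1$ follows from Eq.~\eqref{abs1}.

Otherwise take $\lambda$, $v$ and $g$ as in the previous proof. For $0\leqslant x\leqslant\lambda$ we have $\varphi_k(x)\leqslant\varphi_{k-1}(x)\,k\lambda/[1+(k-1)\lambda]$. By Eq.~\eqref{contract} and induction, the sets containing $v$ contribute at most $k\lambda/[1+(k-1)\lambda]$. The other sets contribute nothing if $f(V-v)=0$. If $f(V-v)>0$, then $\lambda<1$ and
\[
\varphi_k(x)=\varphi_k\Big(\frac x{1-\lambda}\Big)\prod_{i=1}^k\frac{1-\lambda+(i-1)x}{1+(i-1)x}\leqslant\varphi_k\Big(\frac x{1-\lambda}\Big)\frac{1-\lambda}{1+(k-1)\lambda},
\]
since the product is nondecreasing in $x$ and telescopes at $x=\lambda$. By Eq.~\eqref{delete} and induction, these sets contribute at most $(1-\lambda)/[1+(k-1)\lambda]$. The two bounds sum to $1$.
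\end{proof}

When $f$ is the nullity function of a matroid and $j=f(V)$, the count above is the classical bound on the number of circuits of size $k$, a consequence of Bollob\'as's set-pair inequality~\cite{Bollobas}. Proposition~\ref{count} extends it to real-valued $f$. For $n=3$ and $k=2$, convexity of $\varphi_2$ recovers the two-thirds bound of Ref.~\cite{Maziero}.

We close this section with pure states, on which the exponent is strictly smaller.

\begin{pro}\label{pure}
Let $n\geqslant3$. Eq.~\eqref{pairs} holds for all pure states if and only if $\alpha\geqslant\mu_n:=\ln\binom n2/\ln n$.
\end{pro}

\begin{proof}
The state $(|0\cdots0\ra+|1\cdots1\ra)/\sqrt2$ has $I(N)=n$ and $I(A_i:A_j)=1$, which gives necessity. For sufficiency we may take $\alpha=\mu:=\mu_n\in[1,2)$. If $n=3$, then $\mu=1$ and both sides equal $\sum_iS(A_i)$. Let $n\geqslant4$.

For $s\geqslant0$, join $i$ and $j$ by an edge when $I(A_i:A_j)>s$. Let this graph have $e(s)$ edges and degrees $d_i(s)$, and put $z(s)=\frac12\sum_i\min\{d_i(s),2\}$. The integral $\int_0^\infty\min\{d_i(s),2\}\,ds$ is the sum of the two largest values of $I(A_i:A_j)$, $j\neq i$. This is at most $2S(A_i)$, by the weak monotonicity form of strong subadditivity. Hence $\int_0^\infty z(s)\,ds\leqslant\sum_iS(A_i)=I(N)$. If $e\leqslant z^\mu$ for every graph on $n$ vertices, Minkowski's inequality finishes the proof:
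\[
\Big[\sum_{i<j}I^\mu(A_i:A_j)\Big]^{1/\mu}\leqslant\int_0^\infty e(s)^{1/\mu}ds\leqslant I(N).
\]

The function $\frac12(1-1/x)x^{2-\mu}$ is increasing for $x\geqslant1$ and equals $1$ at $x=n$. So $x(x-1)/2\leqslant x^\mu$ on $[1,n]$, and $x=4$ gives $\mu\geqslant\mu_4=\log_46$. Suppose the graph has $p$ vertices of degree at least two and $l$ of degree one. Then $z=p+l/2\leqslant n$ and $e\leqslant\binom p2+l$.

If $p=0$, then $e=z$ is an integer and $e\leqslant z^\mu$. If $p\geqslant1$ and $p+z\geqslant5$, then
\[
z^\mu\geqslant\frac{z(z-1)}2=\binom p2+\frac{l(p+z-1)}4\geqslant e.
\]
This covers all $p\geqslant2$, because $p=2$ forces $l\geqslant2$. There remains $p=1$ with $z<4$. Since $\mu_4<4/3$, the tangent to $x^{\mu_4}$ at $x=4$ gives
\[
z^\mu\geqslant z^{\mu_4}\geqslant6+\tfrac32\mu_4(z-4)\geqslant2(z-1)=l\geqslant e.\qedhere
\]
\end{proof}

\section{Complete monogamy of the MQMI via other entropies}

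It was suggested in Ref.~\cite{GH} that any subadditive quantity may replace $S$ in Eq.~\eqref{defI}. By an \textit{entropy} we mean a non-negative subadditive function $H$, defined on states of all finite dimensions, that vanishes on pure states and depends only on the nonzero eigenvalues, counted with multiplicity. We assume neither continuity nor additivity. Examples are $S$, the Hartley entropy $S_0(\rho)=\log_2\rank\rho$, and the Tsallis entropy $S_q(\rho)=(1-\tr\rho^q)/(q-1)$ with $q>1$~\cite{Audenaert}. We write $I_H\geqslant0$ for the resulting MQMI, and $I_0$ and $I_q$ in the last two cases.

We use the tripartite forms of the definitions in Ref.~\cite{GH}. Thus $I_H$ is \textit{completely monogamous} if it satisfies Eq.~\eqref{cm}, and \textit{monogamous} if $I_H(A:BC)=I_H(A:B)$ implies $I_H(A:C)=0$. It is \textit{tightly complete monogamous} if $I_H(A:B:C)=I_H(A:BC)$ implies $I_H(B:C)=0$. The last property holds for every $H$, since $I_H(A:B:C)=I_H(A:BC)+I_H(B:C)$.

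We need the theorem of Acz\'el, Forte and Ng~\cite{AFN}: a function of finite probability distributions that is symmetric, unchanged by appending zero probabilities, subadditive, and additive on product distributions is a non-negative linear combination of the Shannon and Hartley entropies. Ochs~\cite{Ochs} gave a related characterization of $S$, again with additivity as an axiom. The point below is that, by purification, complete monogamy already forces additivity.

\begin{theorem}\label{th3}
Let $H$ be an entropy.

(i) $I_H$ is completely monogamous if and only if $H=aS+bS_0$ with $a,b\geqslant0$.

(ii) The following are equivalent:
(a) $H=aS$ with $a\geqslant0$;
(b) for some $\alpha>0$, $I_H$ satisfies Eq.~\eqref{power} for all states;
(c) $I_H(A:BC)\geqslant I_H(A:B)$ for all states.
\end{theorem}

\begin{proof}
(i) Given states $\tau$ and $\sigma$, let $|\psi\ra^{AB}$ purify $\tau^A$, and consider
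\begin{equation}\label{test}
\rho^{ABC}=|\psi\ra\la\psi|^{AB}\ot\sigma^C.
\end{equation}
With $\kappa=H(\tau)+H(\sigma)-H(\tau\ot\sigma)\geqslant0$, we have
\begin{equation}\label{kappa}
I_H(A:B:C)=I_H(A:B)=2H(\tau),\qquad I_H(A:C)=\kappa,\qquad I_H(A:BC)=2H(\tau)-\kappa.
\end{equation}
Complete monogamy thus gives $\kappa=0$ for all $\tau$ and $\sigma$. Applying the theorem of Ref.~\cite{AFN} to diagonal states, we get $H=aS+bS_0$.

Conversely, let $H=aS+bS_0$ and $I_H(A:B:C)=I_H(A:B)$. Then $aI(AB:C)+bI_0(AB:C)=0$, and both terms are non-negative. If $a>0$, then $\rho^{ABC}=\rho^{AB}\ot\rho^C$ and we are done. If $a=0<b$, then $\rank\rho^{ABC}=\rank\rho^{AB}\,\rank\rho^C$, so the inclusion $\supp\rho^{ABC}\subseteq\supp(\rho^{AB}\ot\rho^C)$ is an equality. Hence $\rho^{ABC}\geqslant c\,\rho^{AB}\ot\rho^C$ for some $c>0$. Tracing out $B$ or $A$ gives $I_0(A:C)=I_0(B:C)=0$. The case $H=0$ is trivial.

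(ii) Statement (a) implies (b) by Theorem~\ref{th2}, and (c) by strong subadditivity. By Eq.~\eqref{kappa}, each of (b) and (c) forces $\kappa=0$, and so $H=aS+bS_0$. We must exclude $b>0$.

Let $A$, $B$, $C$ have dimensions $2$, $3$, $d$, and let $|\Phi\ra=(|00\ra+|11\ra)/\sqrt2$. Let $\omega$ be the maximally mixed state on the span of $|\Phi\ra^{AB}|0\ra^C$ and $\mathbb C^2\ot|2\ra\ot\mathbb C^d$. For $0<\epsilon<1$ put
\[
\rho_\epsilon=(1-\epsilon)|020\ra\la020|+\epsilon\,\omega.
\]
Its ranks on $A$, $B$, $C$, $AB$, $BC$, $ABC$ are $2$, $3$, $d$, $3$, $d+2$, $2d+1$, respectively. As $\epsilon\to0$, all the von Neumann entropies tend to zero. Therefore
\begin{align*}
I_H(A:B)&\to b,& I_H(A:BC)&\to b\log_2\frac{2d+4}{2d+1},\\
I_H(B:C)&\to b\log_2\frac{3d}{d+2},& I_H(A:B:C)&\to b\log_2\frac{6d}{2d+1}.
\end{align*}
If $b>0$, then (c) fails at $d=2$. Letting next $d\to\infty$, (b) would give $(\log_23)^\alpha\geqslant1+(\log_23)^\alpha$, which is false.
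\end{proof}

Since $S_0$ is discontinuous, the multiples of $S$ are the only continuous entropies with a completely monogamous MQMI. In particular, the complete monogamy of $I_q$ asserted in Theorem~2(ii) of Ref.~\cite{GH} (we refer to the arXiv version) does not hold. For an explicit counterexample, take a Bell pair and a maximally mixed qubit in Eq.~\eqref{test}. Then
\[
I_q(A:B:C)=I_q(A:B),\qquad I_q(A:C)=\frac{(1-2^{1-q})^2}{q-1}>0.
\]

The question posed in Ref.~\cite{GH} has a negative answer, by an argument due to Streltsov \textit{et al.}~\cite{Streltsov}. Let $J$ be any bipartite measure invariant under local isometries. Every separable state $\rho^{AC}=\sum_ip_i\,\tau_i^A\ot|c_i\ra\la c_i|^C$ has the extension $\sum_ip_i\,\tau_i^A\ot|i\ra\la i|^B\ot|c_i\ra\la c_i|^C$. The isometry $|i\ra\mapsto|i\ra|c_i\ra$ shows that $J(A:BC)=J(A:B)$. So a monogamous $J$ vanishes on all separable states and cannot register classical mutual information. For $J=I_H$, the state $\sum_ip_i|ii\ra\la ii|$ has $I_H=H(\sum_ip_i|i\ra\la i|)$, so monogamy forces $H=0$. Table~\ref{tab} summarizes this section.

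\begin{table}[h]
\caption{\label{tab} Properties of $I_H$ for a nonzero entropy $H$. M, CM and TCM stand for monogamy, complete monogamy and tightly complete monogamy. The last column gives the least exponent for which Eq.~\eqref{power} holds in all dimensions.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$H$ & $I_H(A:BC)\geqslant I_H(A:B)$ & M & CM & TCM & exponent\\ \colrule
$aS$, $a>0$ & $\checkmark$ & $\times$ & $\checkmark$ & $\checkmark$ & $\log_23$\\
$aS+bS_0$, $a\geqslant0$, $b>0$ & $\times$ & $\times$ & $\checkmark$ & $\checkmark$ & none\\
all others, including $S_q$ with $q>1$ & $\times$ & $\times$ & $\times$ & $\checkmark$ & none
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions and Discussions}

We have turned the complete monogamy of the MQMI into sharp inequalities that do not depend on the dimension. Correlation of order $k$ obeys a $k$th-power law over exactly those weighted families that cover no group of $k$ parties more than once. For the family of all such groups, the optimal exponent is $\ln\binom nk/\ln(n-k+1)$. Among all entropies, only the multiples of the von Neumann entropy satisfy a relation of this kind, even for three parties.

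Theorems~\ref{th1} and~\ref{th2} use only Eq.~\eqref{adm}. Their inequalities therefore also hold for the conditional MQMI $\sum_{i\in X}S(A_i|E)-S(A_X|E)$, whose increments are the conditional mutual informations $I(A_v:A_{X-v}|E)$. The extremal states are classical, so entanglement does not raise any of these exponents.

Two questions remain. We have found the pure-state exponent only for $k=2$, and quantum error-correcting codes are natural candidates for extremal states when $k\geqslant3$. Also, for a given family with members of different sizes, the least admissible exponent in Eq.~\eqref{square} is at most $2$, but we do not know its exact value in general.

\begin{thebibliography}{99}

\bibitem{Coffman} V. Coffman, J. Kundu, and W. K. Wootters, Distributed entanglement, Phys. Rev. A \textbf{61}, 052306 (2000).

\bibitem{Osborne} T. J. Osborne and F. Verstraete, General monogamy inequality for bipartite qubit entanglement, Phys. Rev. Lett. \textbf{96}, 220503 (2006).

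\bibitem{Koashi} M. Koashi and A. Winter, Monogamy of quantum entanglement and other correlations, Phys. Rev. A \textbf{69}, 022309 (2004).

\bibitem{Lyu} L. Lyu, Quantum negativity is monogamous, arXiv:2611.40361.

\bibitem{Lancien} C. Lancien, S. Di Martino, M. Huber, M. Piani, G. Adesso, and A. Winter, Should entanglement measures be monogamous or faithful? Phys. Rev. Lett. \textbf{117}, 060501 (2016).

\bibitem{GG} G. Gour and Y. Guo, Monogamy of entanglement without inequalities, Quantum \textbf{2}, 81 (2018).

\bibitem{Review} Y. Guo and Z.-X. Jin, Measure of entanglement and the monogamy relation: a topical review, arXiv:2512.21992.

\bibitem{Guo2020} Y. Guo and L. Zhang, Multipartite entanglement measure and complete monogamy relation, Phys. Rev. A \textbf{101}, 032301 (2020).

\bibitem{Guo2021} Y. Guo, L. Huang, and Y. Zhang, Monogamy of quantum discord, Quantum Sci. Technol. \textbf{6}, 045028 (2021).

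\bibitem{GH} Y. Guo and L. Huang, Complete monogamy of the multipartite quantum mutual information, Phys. Rev. A \textbf{107}, 042409 (2023); arXiv:2211.07952.

\bibitem{Watanabe} S. Watanabe, Information theoretical analysis of multivariate correlation, IBM J. Res. Dev. \textbf{4}, 66 (1960).

\bibitem{Groisman} B. Groisman, S. Popescu, and A. Winter, Quantum, classical, and total amount of correlations in a quantum state, Phys. Rev. A \textbf{72}, 032317 (2005).

\bibitem{Yang} S. Yang, H. Jeong, and W. Son, Additivity relations in quantum correlations, arXiv:1305.3609.

\bibitem{Maziero} J. Maziero, Distribution of mutual information in multipartite states, arXiv:1308.4563.

\bibitem{ChowLiu} C. K. Chow and C. N. Liu, Approximating discrete probability distributions with dependence trees, IEEE Trans. Inf. Theory \textbf{14}, 462 (1968).

\bibitem{Girolami} D. Girolami, T. Tufarelli, and C. E. Susa, Quantifying genuine multipartite correlations and their pattern complexity, Phys. Rev. Lett. \textbf{119}, 140505 (2017).

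\bibitem{Han} T. S. Han, Nonnegative entropy measures of multivariate symmetric correlations, Inf. Control \textbf{36}, 133 (1978).

\bibitem{Shearer} F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer, Some intersection theorems for ordered sets and graphs, J. Combin. Theory Ser. A \textbf{43}, 23 (1986).

\bibitem{MT} M. Madiman and P. Tetali, Information inequalities for joint distributions, with interpretations and applications, IEEE Trans. Inf. Theory \textbf{56}, 2699 (2010).

\bibitem{Sason} I. Sason, Information inequalities via submodularity and a problem in extremal graph theory, arXiv:2204.13410.

\bibitem{Jakhar} G. Jakhar, G. R. Kurri, S. Chillara, and V. M. Prabhakaran, Generalized information inequalities via submodularity, and two combinatorial problems, arXiv:2601.15723; On Han- and Shearer-type information inequalities: equality conditions and combinatorial applications, arXiv:2610.18693.

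\bibitem{LR} E. H. Lieb and M. B. Ruskai, Proof of the strong subadditivity of quantum-mechanical entropy, J. Math. Phys. \textbf{14}, 1938 (1973).

\bibitem{Giorgi} G. L. Giorgi, B. Bellomo, F. Galve, and R. Zambrini, Genuine quantum and classical correlations in multipartite systems, Phys. Rev. Lett. \textbf{107}, 190501 (2011).

\bibitem{RS} I. S. Reed and G. Solomon, Polynomial codes over certain finite fields, J. Soc. Ind. Appl. Math. \textbf{8}, 300 (1960).

\bibitem{Bollobas} B. Bollob\'as, On generalized graphs, Acta Math. Acad. Sci. Hungar. \textbf{16}, 447 (1965).

\bibitem{Audenaert} K. M. R. Audenaert, Subadditivity of $q$-entropies for $q>1$, J. Math. Phys. \textbf{48}, 083507 (2007).

\bibitem{AFN} J. Acz\'el, B. Forte, and C. T. Ng, Why the Shannon and Hartley entropies are `natural', Adv. Appl. Probab. \textbf{6}, 131 (1974).

\bibitem{Ochs} W. Ochs, A new axiomatic characterization of the von Neumann entropy, Rep. Math. Phys. \textbf{8}, 109 (1975).

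\bibitem{Streltsov} A. Streltsov, G. Adesso, M. Piani, and D. Bru\ss, Are general quantum correlations monogamous? Phys. Rev. Lett. \textbf{109}, 050503 (2012).

\end{thebibliography}

\end{document}
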